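\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}
\tikzset{dot/.style={circle,fill,minimum size=4pt,inner sep=0pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Sig}{\Sigma_2^{\mathsf P}}
\newcommand{\Xflow}{X^{\textup{flow}}_{G,s,t}}
\newcommand{\Xpath}{X^{\textup{path}}_{G,s,t}}

\title{One Reduction Suffices: Short Proofs on the Controllability of Combinatorial Optimization Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set $X\subseteq\R^E$ of feasible solutions. A set $S$ of coordinates identifies $X$ if no two solutions agree on $S$, and it controls $X$ if linear tolls on $S$ can make any solution optimal. Klimm and Matuschke related these two notions and proved that, for the $s$-$t$-paths of a digraph, it is $\Sig$-complete to decide whether an identifying set of a given size exists. Their hardness proof is a chain of four reductions.

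We prove this theorem in full by a single reduction from quantified satisfiability. The construction reuses two of their gadgets but needs none of their three intermediate problems. A direct count accounts for the whole budget, and the formula decides whether one further arc must be added.

We also give proofs of a few lines for their characterization of controlling sets in the convex case, where we make a necessary hypothesis explicit, and for their tight bound comparing paths and flows in acyclic digraphs.
\end{abstract}

\section{Introduction}

An operator who wants to steer a network can usually intervene at only a few of its links. The same holds for an operator who only wants to observe it. \citet{KM26} showed that these two tasks often call for the same links.

In their model, $E$ is a finite ground set, $X\subseteq\R^E$ is a non-empty set of states, and $\Cl$ is a class of cost functions $c\colon X\to\R$. A set $S\subseteq E$ is \emph{controlling} for $(X,\Cl)$ if for all $c\in\Cl$ and $x^*\in X$ there are tolls $\gamma\in\R^S$ with
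\[
x^*\in\arg\min\bigl\{c(x)+\textstyle\sum_{e\in S}\gamma_ex_e : x\in X\bigr\}.
\]
It is \emph{identifying} for $X$ if any two states that agree on $S$ are equal.

For a concrete case, let $G=(V,E)$ be a digraph with two nodes $s\neq t$, and let $\Xpath$ consist of the incidence vectors of its simple $s$-$t$-paths. An identifying set is then a placement of sensors such that the set of sensors triggered by a traveler reveals the traveler's path. We write $\Xflow$ for the set of non-negative $s$-$t$-flows of value~$1$.

\subsection{Our results}

Our main contribution is a simpler proof that deciding whether $\Xpath$ has an identifying set of size at most $k$ is $\Sig$-complete (Theorem~\ref{thm:main}). The proof is in \S~\ref{sec:general} and depends only on \S~\ref{sec:prelim}. The only result it cites is the $\Sig$-completeness of quantified satisfiability.

Before that, we shorten the proofs of two other central results of \citet{KM26}. In \S~\ref{sec:char}, we derive the equivalence of control and identification for convex $X$ by taking one orthogonal complement (Theorem~\ref{thm:convex}). The original statement covers all convex functions on $X$, and read literally it is false (Example~\ref{ex:sqrt}). We prove it for costs that have a subgradient at every state. The original proof also uses this property, and without it no controlling set exists.

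In \S~\ref{sec:dag}, we obtain the tight quadratic bound between identifying sets for paths and for flows in acyclic digraphs from a dimension count (Theorem~\ref{thm:gap}).

\subsection{Significance}

The original hardness proof \citep[Appendix~C]{KM26} goes through three auxiliary problems: interdicting paths with forbidden pairs, identifying such paths when some arcs are observed for free, and identifying ordinary paths when some arcs are observed for free. Each step has its own construction and its own translation of solutions in both directions. Three observations make these problems unnecessary.

First, two parallel routes already force an identifying set to contain an arc of one of them. This encodes an existential variable, so no interdiction problem is needed.

Second, a single arc that bypasses all these pairs of routes provides the ambiguity that tests the assignment. It replaces the three copies of the instance in the original proof, the forbidden pairs that synchronize the copies, and the proof that they do.

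Third, the rest of the digraph can be paid for exactly. The part that encodes the clauses needs no observed arc, because the switches determine how it is traversed, and each switch needs exactly four. Hence there are no free arcs to simulate, and we never have to translate paths from one digraph to another.

\subsection{Related Work}

The three theorems proved here are due to \citet{KM26}, whose proofs are the only earlier ones we know. Our reduction borrows from theirs. The switch is their simplified form of the gadget of \citet{FHW80}, and the nesting of the switches, with the induction in Claim~\ref{clm:paths}, follows these two papers. The five arcs that form our links are the gadget with which Klimm and Matuschke simulate a free arc. They also use a tight budget of one arc per existential variable. Encoding a formula by conflicts between occurrences of literals goes back to \citet{Karp72} and, for paths with forbidden pairs, to \citet{GMO76}.

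\citet{GW25} proved $\Sig$-completeness for many interdiction problems, including one for directed disjoint paths. There the task is to hit all solutions, whereas here it is to tell them apart.

Distinguishing paths by the nodes they visit is known as tracking \citep{BKPS20}. For acyclic digraphs, \citet{BCK22} bounded $|E|-|V|$ quadratically in the size of a tracking set by cutting paths at the trackers. Our proof of Theorem~\ref{thm:gap} cuts paths in the same way and then counts dimensions. For the literature on tolls, we refer to \citet{KM26}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Paths are directed and simple, and we describe them by their arc sets or their node sequences. The \emph{trace} of a path $P$ on a set $S$ of arcs is $P\cap S$. Thus $S$ is identifying for $\Xpath$ if and only if distinct $s$-$t$-paths have distinct traces. Paths that agree outside a set $B$ of arcs have at most $2^{|S\cap B|}$ traces. Hence, for identifying $S$,
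\begin{equation}\label{eq:count}
\text{if $N$ distinct $s$-$t$-paths agree outside $B$, then } |S\cap B|\geq\lceil\log_2N\rceil .
\end{equation}

Let $\phi(x,y)$ be a Boolean formula in conjunctive normal form with two groups of variables. An assignment to the $x$-variables is \emph{blocking} if it has no extension that satisfies $\phi$. Deciding whether $\phi$ has a blocking assignment is $\Sig$-complete \citep{Stockmeyer76,Wrathall76}. This is the usual problem $\exists x\,\forall y\;\psi(x,y)$ for the formula $\psi=\neg\phi$ in disjunctive normal form.

\section{Characterization of Controlling Sets}\label{sec:char}

We regard $\R^F$, for $F\subseteq E$, as a coordinate subspace of $\R^E$. Let $L$ be the linear span of $X-X$, so that $\dim X=\dim L$, and let
\[
\mathcal A_X:=\bigl\{F\subseteq E : L\cap\R^F=\{0\}\bigr\}.
\]
These are the sets whose unit vectors are linearly independent in $\R^E/L$. They form the matroid of \citet{KM26}, which has rank $|E|-\dim X$.

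The pair $(X,\Cl)$ is \emph{non-degenerate} if any two distinct states have different costs under some $c\in\Cl$. This holds, e.g., if $\Cl$ contains the linear functions. A \emph{subgradient} of $c$ at $x^*$ is a vector $d\in\R^E$ with $c(x)-c(x^*)\geq d^\top(x-x^*)$ for all $x\in X$.

\begin{theorem}[\citealp{KM26}]\label{thm:convex}
Let $X$ be convex, let $(X,\Cl)$ be non-degenerate, and suppose that every $c\in\Cl$ has a subgradient at every state. For $S\subseteq E$, the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $S$ is controlling for $(X,\Cl)$.
\item $S$ is identifying for $X$.
\item $E\setminus S\in\mathcal A_X$.
\end{enumerate}
\end{theorem}

In particular, a smallest identifying set for a convex set $X$ has exactly $\dim X$ elements.

\begin{proof}
(i)$\Rightarrow$(ii). Two states that agree on $S$ pay the same tolls. Since each of them can be made optimal, they have the same cost under every $c\in\Cl$, and so they are equal.

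(ii)$\Rightarrow$(iii). The set $X-X$ is convex and symmetric about $0$, so the multiples of its elements already form the subspace $L$. A non-zero vector of $L$ that vanishes on $S$ would thus be a multiple of $x-x'$ for two distinct states that agree on $S$.

(iii)$\Rightarrow$(i). Taking orthogonal complements in $L\cap\R^{E\setminus S}=\{0\}$ gives $L^\perp+\R^S=\R^E$. Write a subgradient of $c$ at $x^*$ as $w-\gamma$ with $w\in L^\perp$ and $\gamma\in\R^S$. Then $c(x)-c(x^*)\geq-\gamma^\top(x-x^*)$ for all $x\in X$, so the tolls $\gamma$ make $x^*$ optimal.
\end{proof}

The hypothesis on subgradients is necessary for any controlling set to exist: if $\gamma$ makes $x^*$ optimal, then $-\gamma$ is a subgradient at $x^*$. It holds for restrictions of convex functions $\R^E\to\R$, since these have a subgradient at every point \citep[Theorem~23.4]{Rockafellar70}. Convexity on $X$ alone does not imply it.

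\begin{example}\label{ex:sqrt}
Let $X=[0,1]$ and $c(x)=-\sqrt x$. The only coordinate is identifying and $c$ is convex. For every $\gamma$, however, $-\sqrt x+\gamma x<0$ for small $x>0$, so no toll makes $x^*=0$ optimal.
\end{example}

\begin{remark}\label{rem:binary}
For $X\subseteq\{0,1\}^E$ and non-degenerate $(X,\Cl)$, statements (i) and (ii) are also equivalent, by the following argument of \citet{KM26}. The implication (i)$\Rightarrow$(ii) does not use convexity. Conversely, let $M=\max_Xc-\min_Xc$ and $\gamma_e=M(1-2x^*_e)$ for $e\in S$. A state that differs from $x^*$ on $S$ then pays at least $M$ more in tolls than $x^*$.
\end{remark}

\section{Controlling Paths in Networks}

By Remark~\ref{rem:binary}, it suffices to study identifying sets. We treat acyclic digraphs first and then turn to the main theorem.

\subsection{Controlling paths in acyclic digraphs}\label{sec:dag}

\begin{theorem}[\citealp{KM26}]\label{thm:gap}
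Let $G$ be an acyclic digraph with an $s$-$t$-path. If $\Xpath$ has an identifying set of size $k$, then $\Xflow$ has one of size at most $k(k+1)/2$. For every $k\in\N$, there is an instance in which the two minimum sizes are exactly $k$ and $k(k+1)/2$.
\end{theorem}

\begin{proof}
Let $T$ be the digraph on $\{0,\dots,k+1\}$ with an arc $(i,j)$ for all $i<j$. Every arc of $T$ lies on a path from $0$ to $k+1$, so the polytope of unit flows from $0$ to $k+1$ has dimension $\binom{k+2}{2}-(k+1)=k(k+1)/2$.

List the identifying set as $e_1,\dots,e_k$ in topological order of the tails. Cut each $s$-$t$-path after every arc $e_i$ that it contains. A piece has \emph{type} $(i,j)$ if it starts just after $e_i$ and ends with $e_j$. Here $i=0$ for the first piece, and $j=k+1$ for the last piece, which may be empty. Pieces of the same type are equal: otherwise, as $G$ is acyclic, substituting one for the other would give a second path with the same trace.

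Consider the linear map that sends the unit vector of $(i,j)$ to the incidence vector of the piece of that type, or to $0$ if there is none. Every vector in $\Xpath$ is the image of a path from $0$ to $k+1$ in $T$. Since $G$ is acyclic, $\Xflow$ is the convex hull of $\Xpath$. Its dimension is therefore at most $k(k+1)/2$, and Theorem~\ref{thm:convex} gives the bound.

The tight instance of \citet{KM26} arises from $T$ by splitting each of the nodes $1,\dots,k$ into an arc. These $k$ arcs identify the paths, and the flow polytope keeps its dimension $k(k+1)/2$. By the bound just proved, fewer than $k$ arcs cannot identify the paths.
\end{proof}

\subsection{Controlling paths in general digraphs}\label{sec:general}

\begin{theorem}[\citealp{KM26}]\label{thm:main}
It is $\Sig$-complete to decide, for a digraph $G$, nodes $s,t$, and $k\in\N$, whether $\Xpath$ has an identifying set of size at most $k$.
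\end{theorem}

The problem asks whether there is a set of at most $k$ arcs that distinguishes all pairs of distinct $s$-$t$-paths, so it lies in $\Sig$.

For hardness, let $\phi(x,y)$ be a formula in conjunctive normal form with at least one clause and with $x$-variables $x_1,\dots,x_n$. We may assume that \emph{every clause contains the literals $x_1$ and $x_2$}. Indeed, if we add two new $x$-variables to every clause, the blocking assignments of the new formula are those of the old one, extended by setting both new variables to false.

We build a digraph $G$ from an acyclic core and a sequence of switches; see Figure~\ref{fig:construction}.

\paragraph{The core.}
Let $C_j=\{x_j,\neg x_j\}$ for $j\in[n]$, and let $C_{n+1},\dots,C_m$ be the clauses of $\phi$, viewed as sets of literals. Take nodes $z_0,\dots,z_m$. For each $j\in[m]$ and each literal $\ell\in C_j$, add a $z_{j-1}$-$z_j$-path $R_{j,\ell}$ with new inner nodes. We call it a \emph{variable route} if $j\leq n$ and a \emph{clause route} if $j>n$. Finally, add the arc $(z_0,z_n)$, called the \emph{bypass}.

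Two distinct routes, at least one of which is a clause route, are in \emph{conflict} if they have the same index $j$ or complementary literals. Number the conflicting pairs $1,\dots,h$, and give every route $2h+1$ arcs. On each of the two routes of pair $i$, call the $(2i)$-th arc a \emph{gate}. Denote these two gates by $g_i=(a_i,b_i)$ and $g_i'=(a_i',b_i')$, in such a way that \emph{$g_i$ lies on a clause route}. The gates are pairwise node-disjoint and avoid $z_0,\dots,z_m$.

\paragraph{The switches.}
Put $s_{h+1}:=z_0$ and $t_{h+1}:=z_m$. For $i\in[h]$, switch $i$ has new nodes $s_i,t_i,p_i,q_i,r_i,u_i,v_i$. It consists of the arcs of the paths
\begin{align*}
&(s_i,p_i,t_i), && (p_i,a_i,r_i), && (t_{i+1},b_i,q_i),\\
&(s_i,q_i,t_i), && (q_i,a_i',r_i), && (t_{i+1},b_i',p_i),
\end{align*}
together with the five arcs of the three \emph{links}
\[
(r_i,u_i,s_{i+1}),\qquad (r_i,v_i,s_{i+1}),\qquad (r_i,u_i,v_i,s_{i+1}).
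\]
This completes $G$, which can be built in polynomial time. We set
\[
s:=s_1,\qquad t:=t_1,\qquad k:=4h+n .
\]

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=latex]
\node[dot,label=left:{$z_0$}] (z0) at (0,0) {};
\node[dot] (z1) at (1.8,0) {};
\node at (2.4,0) {$\cdots$};
\node[dot] (z2) at (3,0) {};
\node[dot,label=below:{$z_n$}] (z3) at (4.8,0) {};
\node[dot] (z4) at (6.6,0) {};
\node at (7.2,0) {$\cdots$};
\node[dot] (z5) at (7.8,0) {};
\node[dot,label=right:{$z_m$}] (z6) at (9.6,0) {};
\draw[->] (z0) to[bend left=25] node[above] {$x_1$} (z1);
\draw[->] (z0) to[bend right=25] node[below] {$\neg x_1$} (z1);
\draw[->] (z2) to[bend left=25] node[above] {$x_n$} (z3);
\draw[->] (z2) to[bend right=25] node[below] {$\neg x_n$} (z3);
\draw[->] (z0) to[bend left=70] node[above] {bypass} (z3);
\draw[->] (z3) to[bend left=35] (z4);
\draw[->] (z3) -- (z4);
\draw[->] (z3) to[bend right=35] node[below] {$C_{n+1}$} (z4);
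\draw[->] (z5) to[bend left=35] (z6);
\draw[->] (z5) -- (z6);
\draw[->] (z5) to[bend right=35] node[below] {$C_m$} (z6);
\end{tikzpicture}

\medskip

\begin{tikzpicture}[>=latex]
\node[dot,label=left:{$s_i$}] (s) at (0,1.2) {};
\node[dot,label=left:{$t_i$}] (t) at (0,-1.2) {};
\node[dot,label=above:{$p_i$}] (p) at (1.6,1.2) {};
\node[dot,label=below:{$q_i$}] (q) at (1.6,-1.2) {};
\node[dot,label=above:{$a_i$}] (a) at (3.2,1.2) {};
\node[dot,label=below:{$b_i$}] (b) at (3.2,-1.2) {};
\node[dot,label=above:{$a_i'$}] (aa) at (5.2,0.45) {};
\node[dot,label=below:{$b_i'$}] (bb) at (5.2,-0.45) {};
\node[dot,label=above:{$r_i$}] (r) at (6.6,1.2) {};
\node[dot,label=above:{$u_i$}] (u) at (7.9,1.8) {};
\node[dot,label=below:{$v_i$}] (v) at (7.9,0.6) {};
\node[dot,label=right:{$s_{i+1}$}] (ss) at (9.2,1.2) {};
\node[dot,label=right:{$t_{i+1}$}] (tt) at (9.2,-1.2) {};
\foreach \x/\y in {s/q,q/t,p/a,a/r,q/aa,aa/r,tt/b,b/q,tt/bb,bb/p,r/v,u/v,u/ss}
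  \draw[->] (\x) -- (\y);
\foreach \x/\y in {s/p,p/t,r/u,v/ss}
  \draw[->,dashed] (\x) -- (\y);
\draw[->,very thick] (a) -- node[pos=0.2,right] {$g_i$} (b);
\draw[->,very thick] (aa) -- node[right] {$g_i'$} (bb);
\end{tikzpicture}
\caption{Top: the core, with each route drawn as one arrow. Bottom: switch $i$. The two thick arcs are the gates, which lie on routes of the core. The four dashed arcs are those selected in Claim~\ref{clm:upper}.}
\label{fig:construction}
\end{figure}

\paragraph{The paths of $G$.}
A path \emph{turns} at switch $i$ if it contains one of the four subpaths
\begin{equation}\label{eq:turns}
(s_i,p_i,t_i),\quad (s_i,q_i,t_i),\quad (s_i,p_i,a_i,b_i,q_i,t_i),\quad (s_i,q_i,a_i',b_i',p_i,t_i).
\end{equation}
It \emph{passes} switch $i$ if it contains a link of that switch and either
\begin{itemize}[itemsep=0pt]
\item $(s_i,p_i,a_i,r_i)$ and $(t_{i+1},b_i,q_i,t_i)$, in which case it \emph{closes} $g_i$, or
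\item $(s_i,q_i,a_i',r_i)$ and $(t_{i+1},b_i',p_i,t_i)$, in which case it \emph{closes} $g_i'$.
\end{itemize}
Choose in every switch a link and a gate to close. The corresponding subpaths form an $s$-$z_0$-path and a $z_m$-$t$-path that are node-disjoint. We call their union a \emph{frame}. A frame meets the core exactly in $z_0$, $z_m$, and the ends of the closed gates. A route is \emph{open} if it contains no closed gate. Each switch closes a gate on one route of its pair, and these choices are independent. Hence,
\begin{equation}\label{eq:open}
\text{a set of routes is open in some frame if and only if it contains no conflicting pair.}
\end{equation}
A frame, together with a $z_0$-$z_m$-path made of open routes and possibly the bypass, is an $s$-$t$-path. We call such a path \emph{long}.

\begin{claim}\label{clm:paths}
Every $s$-$t$-path $P$ either is long or, for some $i\in[h]$, passes switches $1,\dots,i-1$ and turns at switch $i$.
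\end{claim}

\begin{proof}
Suppose that $P$ passes switches $1,\dots,i-1$, where $i\in[h]$. Then $P$ contains $s_i$ and $t_i$. The successor of $s_i$ and the predecessor of $t_i$ both lie in $\{p_i,q_i\}$. If they are equal, $P$ turns. Otherwise, by symmetry, let them be $p_i$ and $q_i$, respectively. Then $P$ contains neither $(p_i,t_i)$ nor $(s_i,q_i)$, so it contains $(p_i,a_i)$ and $(b_i,q_i)$. If $P$ contains $g_i$, it turns. If not, it leaves $a_i$ by the only other arc $(a_i,r_i)$ and enters $b_i$ by the only other arc $(t_{i+1},b_i)$. From $r_i$ it must follow a link, so it passes switch~$i$.

By induction, $P$ either turns as claimed or contains a frame. In the second case, consider its subpath from $z_0$ to $z_m$. Every switch arc that starts at a core node other than $z_m$ ends in some $p_i$, $q_i$, or $r_i$. All these nodes lie on the frame, as do the ends of the closed gates. So the subpath stays in the core and uses only open routes and possibly the bypass.
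\end{proof}

The next two claims show that the reduction is correct.

\begin{claim}\label{clm:upper}
If $\phi$ has a blocking assignment, then $\Xpath$ has an identifying set of size $k$.
\end{claim}

\begin{proof}
Let $\xi$ be a blocking assignment. Let $S$ consist of the arcs
\[
(s_i,p_i),\quad (p_i,t_i),\quad (r_i,u_i),\quad (v_i,s_{i+1})\qquad\text{for } i\in[h]
\]
and, for each $j\in[n]$, the first arc of the route $R_{j,\ell}$ whose literal $\ell$ is false under $\xi$. Then $|S|=k$.

Consider an $s$-$t$-path that passes switches $1,\dots,i-1$. Its trace on the first two arcs above reveals the successor of $s_i$ and the predecessor of $t_i$. These two nodes determine the turn if the path turns at switch $i$, and the closed gate if it passes. On the last two arcs, the three links have distinct non-empty traces, while a path that turns at switch $i$ has an empty trace. So the trace also reveals whether the path passes, and by which link.

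Now suppose that $P\neq P'$ are $s$-$t$-paths with the same trace. By Claim~\ref{clm:paths} and the preceding paragraph, both are long and have the same frame. The routes of a clause are pairwise in conflict, so at most one of them is open. Hence $P$ and $P'$ differ only between $z_0$ and $z_n$. If neither used the bypass, their common trace would determine their variable routes, and they would be equal. So exactly one of them, say $P'$, uses the bypass.

Then $P$, like $P'$, contains no arc of $S$ on a variable route. Its variable routes are therefore those whose literals are true under $\xi$. The routes of $P$ are open, so by~\eqref{eq:open} no two of their literals are complementary. These literals include one from every clause. Setting them all to true extends $\xi$ to a satisfying assignment of $\phi$, a contradiction.
\end{proof}

\begin{claim}\label{clm:lower}
Every identifying set $S$ for $\Xpath$ has $|S|\geq k$. If $|S|=k$, then $\phi$ has a blocking assignment.
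\end{claim}

\begin{proof}
We apply~\eqref{eq:count} to three kinds of arc sets.
\begin{enumerate}[label=(\alph*)]
\item \emph{For $j\in[n]$, the two routes of $C_j$ together contain at least one arc of $S$.} Pick $d\in\{1,2\}\setminus\{j\}$. The routes $R_{j',x_{j'}}$ for $j'\leq n$, the routes $R_{j',x_d}$ for $j'>n$, and the route $R_{j,\neg x_j}$ contain no conflicting pair. By~\eqref{eq:open}, one frame leaves all of them open. This gives two long paths that differ only in their route for $C_j$.

\item \emph{For $i\in[h]$, the links of switch $i$ together contain at least two arcs of $S$.} Take a long path, which exists by (a), and use each of the three links of switch $i$ in turn.

\item \emph{For $i\in[h]$, the first three turns in~\eqref{eq:turns} together contain at least two arcs of $S$.} Extend all three to $s$-$t$-paths by passing switches $1,\dots,i-1$ in the same way.
\end{enumerate}
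The only core arc in (c) is $g_i$, which lies on a clause route. Hence these $n+2h$ arc sets are pairwise disjoint, and $|S|\geq n+4h=k$.

Suppose that $|S|=k$. Then $S$ does not contain the bypass, and for each $j\in[n]$ exactly one of the two routes of $C_j$ is disjoint from $S$. Let $\xi$ be the assignment that makes the literals of these $n$ routes true.

Assume that $\xi$ extends to a satisfying assignment of $\phi$, and pick a true literal from each of $C_1,\dots,C_m$. Their routes contain no conflicting pair, so by~\eqref{eq:open} they lie on a long path. The part of this path between $z_0$ and $z_n$ is disjoint from $S$. Replacing that part by the bypass gives a different $s$-$t$-path with the same trace, a contradiction. Thus $\xi$ is blocking.
\end{proof}

By Claims~\ref{clm:upper} and~\ref{clm:lower}, $\Xpath$ has an identifying set of size at most $k$ if and only if $\phi$ has a blocking assignment. This proves Theorem~\ref{thm:main}.\qed

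\begin{remark}
Build the set $S$ of Claim~\ref{clm:upper} from an arbitrary assignment and add the bypass. The result is identifying, because two distinct paths with the same trace on $S$ differ on the bypass. So the optimum in our instances is always $k$ or $k+1$, and the problem stays $\Sig$-hard when an identifying set of size $k+1$ is part of the input.
\end{remark}

\end{document}
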